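\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{ex}{Example}
\newtheorem{crl}{Corollary}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}

\title{On the Virtualization Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Statement of the Problem}

Two operations turn virtual knots into the free knots of \cite{Man}: the
crossing switch and the virtualization. The first one unties every classical
knot. This paper asks how much of classical knot theory survives the second.

Our diagrams are oriented, and a diagram is {\em classical} if it has no
virtual crossings. A {\em virtualization}, or {\em $Z$-move}, reverses one
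arrow of the Gauss diagram and keeps its sign. In braid notation it replaces
$\sigma_i^{\pm1}$ by $v_i\sigma_i^{\pm1}v_i$, where $v_i$ is a virtual
crossing. Two virtual diagrams are {\em $Z$-equivalent} if they are connected
by isotopies, classical and virtual Reidemeister moves, and $Z$-moves. All the
moves take place in small discs. The definition therefore applies to links
drawn in the plane, to tangles drawn in a square, and to links drawn in an
annulus. A classical diagram in the annulus describes a link in the solid
torus.

Classical links which are equivalent as virtual links are isotopic
\cite{GPV,Kup}. The {\em virtualization conjecture} (see \cite{FKM,FIKM})
says that this remains true when $Z$-moves are allowed.

The proofs from the virtual case do not apply, because a $Z$-move changes both
the knot group and the supporting surface. Khovanov homology does survive
\cite{ManKh}, so the conjecture holds for the links which it detects, such as
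the unknot \cite{KM} and the forests of unknots \cite{XZ1}. But this argument
says nothing about two links with the same homology.

We prove the following.

\begin{enumerate}
\item In the solid torus, the conjecture holds for the closure of every
positive braid containing all the generators. There is no restriction on the
moves or on the intermediate diagrams (Theorem \ref{main}).
\item In the plane, it holds for arbitrary closed braids, provided that the
$Z$-equivalence consists of conjugations by virtual braids and classical
stabilizations (Theorem \ref{markov}).
\item It holds for trivial tangles, in particular for braids and for rational
tangles (Theorem \ref{tangles}).
\item Its analogue for concordance is false. Knots of arbitrarily large
four-genus become slice when $Z$-moves are allowed (Theorem \ref{slice}).
\end{enumerate}

We do not prove the conjecture for arbitrary links in the plane.

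{\bf The idea is to use the $Z$-equivalence itself, rather than an invariant
of its two ends. An equivalence of closed braids produces a virtual tangle
which conjugates one braid to the other. Positivity forces this tangle to act
on Khovanov complexes exactly as some classical braid does.}

\section{The Main Theorem}

Let $n\ge2$. We call a braid in $B_n$ {\em full positive} if it is given by a
positive word in which each of $\sigma_1,\dots,\sigma_{n-1}$ occurs. We call
$\beta\in B_n$ {\em definite} if $\beta^k$ is conjugate to a full positive
braid for some integer $k\neq0$. The half twist is denoted by $\Delta$.

\begin{thm}\label{main}
Let $\beta$ be a definite braid. Every classical diagram which is
$Z$-equivalent in the annulus to the closure of $\beta$ is isotopic to it in
the solid torus.
\end{thm}

\begin{crl}\label{twist}
Let $\beta\in B_n$ be arbitrary. For all but finitely many integers $k$, the
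closure of $\beta\Delta^{2k}$ is the only link in the solid torus in its
$Z$-equivalence class.
\end{crl}

\begin{ex}
A closed braid and the closure of the same word read backwards have isomorphic
annular Khovanov homology, although the two braids need not be conjugate
\cite{BG}. Multiplying such a pair by a high power of $\Delta^2$ gives two
full positive braids with the same properties. By Theorem \ref{main} their
closures are not $Z$-equivalent in the annulus.
\end{ex}

\subsection{A conjugating tangle}

We write $XY$ for the tangle $X$ placed on top of $Y$, and $\sim$ for the
$Z$-equivalence of tangles. The following lemma imitates Williams' passage
from strong shift equivalence to shift equivalence of matrices \cite{Wil}.

\begin{lm}\label{conj}
Let the closures of $\beta,\beta'\in B_n$ be $Z$-equivalent in the annulus.
Then there is a virtual tangle $h$, invertible up to $Z$-equivalence, such
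that $h\beta\sim\beta'h$.
\end{lm}

\begin{proof}
Cutting the annulus along a generic radius presents a diagram as the closure
of a tangle. Each move, and each sufficiently small piece of an isotopy, avoids
some radius. Changing the radius replaces a product $XY$ by $YX$. So there are
virtual tangles $X_i,Y_i$ with
$$\beta\sim X_1Y_1,\qquad Y_iX_i\sim X_{i+1}Y_{i+1}\quad(1\le i<r),\qquad
Y_rX_r\sim\beta'.$$
Put $h=Y_r\cdots Y_1$ and $h'=X_1\cdots X_r$. Induction on $r$ gives
$h\beta\sim\beta'h$, $h'h\sim\beta^r$ and $hh'\sim\beta'^{\,r}$. Braids are
invertible, so $h$ has a left inverse and a right inverse.
\end{proof}

We do not know that $h$ is classical, or even that it is a virtual braid. We
shall study it through its action on a category.

\subsection{The category $\cZ$}

We use Bar-Natan's complex of a tangle \cite{BN} with coefficients in $\F$ and
with abstract, possibly non-orientable, cobordisms, as in \cite{ManKh,TT,Tub}.

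Let $V=\F[x]/(x^2)$ be Khovanov's Frobenius algebra. Its comultiplication
sends $1$ to $1\otimes x+x\otimes1$ and $x$ to $x\otimes x$. To a connected
dotted cobordism between unions of circles we assign the usual map if the
surface is a sphere with holes, a dot being the multiplication by $x$. To any
other connected surface we assign zero. This is compatible with composition,
because comultiplication followed by multiplication is zero over $\F$.

Now fix a finite set $B$. Consider the graded additive category generated by
the compact $1$-manifolds with boundary $B$. A morphism $a\to b$ is a linear
combination of dotted surfaces $S$ with boundary $a\cup(B\times[0,1])\cup b$.
If this boundary consists of $c$ circles, then two combinations are identified
when they give the same vector of $V^{\otimes c}$. Thus the unions of $c$
discs, each with at most one dot, form a basis. The degree of $S$ is
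$|B|/2-\chi(S)+2\cdot(\text{number of dots})$. A closed component of an
object can be removed, at the cost of taking two shifted copies of what
remains.

A virtual tangle $T$ has a complex $[T]$ in this category. It is the tensor
product, over the classical crossings, of the saddles between the two
smoothings. With the usual normalization the oriented smoothing has
homological degree $0$. The other smoothing has degree $1$ at a positive
crossing and $-1$ at a negative one. The directions of the arrows are not
used, so a $Z$-move does not change $[T]$. Bar-Natan's homotopy equivalences
for the Reidemeister moves are local. Hence the homotopy type of $[T]$ depends
only on the $Z$-equivalence class of $T$.

Let $B$ consist of $n$ upper and $n-2$ lower points. Call a dotted surface
{\em negligible} if one of its components contains two segments
$p\times[0,1]$ with $p$ a lower point, or contains one such segment and a dot.
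The negligible surfaces span an ideal. This ideal is preserved when a tangle is
attached on top and when the lower points are permuted. A sphere with holes
expands into unions of discs with at most one undotted disc, and with none if
it carries a dot. So the ideal is spanned by the negligible basis surfaces.
Let $\cZ$ be the quotient category.

An object with an arc between two lower points is zero in $\cZ$. The remaining
indecomposable objects consist of one {\em cup}, which joins two upper points,
and $n-2$ arcs from the lower points to the other upper points. Let $u,w$ be
two such objects. A non-zero morphism $u\to w$ exists only if each circle of
$u\cup w$ contains at most one lower point. This leaves the following
morphisms.

\begin{itemize}
\item If $u=w$, there are the identity, of degree $0$, and the dot $x$ on the
cup, of degree $2$.
\item If the cups have exactly one common end, and $w$ is obtained from $u$ by
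a saddle between the cup and one arc, there is this saddle, of degree $1$.
\end{itemize}

A saddle followed by the opposite saddle equals $x$. All other products of
morphisms of positive degree vanish.

Let $K(\cZ)$ be the homotopy category of bounded complexes over $\cZ$. It has
a homological grading $t$ and an internal grading $q$; a {\em shift} may
involve both. By Gaussian elimination each complex is homotopy equivalent to a
{\em minimal} one, whose differential has no entries of degree $0$. Attaching
$[T]$ on top makes each virtual $(n,n)$-tangle $T$ an exact endofunctor
$X\mapsto TX$ of $K(\cZ)$. Products of tangles give compositions, and
$Z$-equivalent tangles give isomorphic functors.

Let $P_i$ be the planar object whose cup joins $i$ and $i+1$, and let
$\cP\subset K(\cZ)$ consist of the complexes made of $P_1,\dots,P_{n-1}$.
Denote the non-oriented smoothing of $\sigma_i$ by $e_i$. Then $e_iP_j$ is
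$P_i\otimes V$ for $j=i$, is $P_i$ for $|i-j|=1$, and is zero otherwise. In
other words $e_iP_j=P_i\otimes\Hom(P_i,P_j)$, and the saddle $e_iP_j\to P_j$
is the evaluation. Therefore, up to a fixed shift of $q$,
\begin{equation}\label{cone}
\sigma_i^{-1}X=\operatorname{Cone}\bigl(P_i\otimes\Hom(P_i,X)\to X\bigr),
\qquad X\in\cP.
\end{equation}
So $B_n$ acts on $\cP$ by the action of Khovanov and Seidel. We use their
faithfulness theorem in the following form \cite{KS}, see also \cite{ST}:
{\em a braid which takes each $P_j$ to a shift of $P_j$ is central in $B_n$.}

\begin{lm}\label{drift}
Let $\omega$ be a full positive braid. If $X\in\cP$ lies in homological
degrees $\ge t$, then the minimal complex of $\omega X$ lies in degrees
$\ge t+1$.
\end{lm}

\begin{proof}
For a complex $Y\in\cP$ in degrees $\ge t$, let $H_j(Y)$ be the space of maps
to $Y$ from $P_j$ placed in homological degree $t$, summed over all values of
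$q$. The complex $\sigma_iY$ also lies in degrees $\ge t$. It has the
subcomplex $e_iY$, in degrees $\ge t+1$, with quotient $Y$. Hence
$H_j(\sigma_iY)$ embeds in $H_j(Y)$ for every $j$.

By (\ref{cone}), $\sigma_i^{-1}$ takes $P_i$ in degree $t$ to $P_i$ in degree
$t-1$, which has no maps to $Y$. Hence $H_i(\sigma_iY)=0$. Every generator
occurs in $\omega$, so $H_j(\omega X)=0$ for all $j$.

Suppose that the minimal complex of $\omega X$ has a summand $P_j$ in degree
$t$. The map $x\colon P_j\to P_j$ is a chain map into it, since $x$ is
annihilated by all morphisms of positive degree. It is not null-homotopic,
since there is nothing in degree $t-1$. This is a contradiction.
\end{proof}

The centre of $B_n$ is generated by a full positive braid. So Lemma
\ref{drift} and the theorem of Khovanov and Seidel give
\begin{equation}\label{faithful}
\gamma\in B_n,\quad \gamma P_j\cong P_j\ \text{ for all } j
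\qquad\Longrightarrow\qquad\gamma=1 .
\end{equation}

The next lemma is a variant of known results on spherical objects
\cite{IU,BDL,HW}, and the method is taken from those papers. We include a
proof because we need it over $\F$ and with two gradings.

\begin{lm}\label{auto}
Let $F\colon\cP\to\cP$ be a fully faithful exact functor commuting with
shifts. Then there are $g\in B_n$ and a shift $[s]$ such that
$gF(\gamma P_j)\cong\gamma P_j[s]$ for all $\gamma\in B_n$ and all $j$.
\end{lm}

\begin{proof}
An entry of degree $d$ in a differential goes from a summand of bidegree
$(t,q)$ to one of bidegree $(t+1,q+d)$. Call $q-t$ the {\em level} of the
summand. In a minimal complex the saddles preserve the level and the dots
raise it by one. Let a homogeneous chain map have an entry of degree $d$ from
level $\ell$ to level $\ell'$. The number $d-(\ell'-\ell)$ is the same for all
its entries; we call it the {\em weight} of the map. Braids and $F$ preserve
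weights. So for every braid $g$ the complex
$$X=gF(P_1\oplus\dots\oplus P_{n-1})$$
has no non-zero endomorphisms of negative weight. We take $X$ minimal.

\smallskip
{\em Step 1: one twist.} Suppose that the levels of $X$ lie in an interval
$[a,b]$ with $a<b$, and that level $b$ is not empty. Let $M_j$ be the
multiplicity space of $P_j$ at level $b$, with $M_0=M_n=0$. The saddles in the
differential give maps
$$M_i\xrightarrow{\ \out\ }M_{i-1}\oplus M_{i+1}\xrightarrow{\ \inn\ }M_i,
\qquad \inn\circ\out=0 .$$
Similar maps exist at every level. Choose $i$ with $\ker(\out)\ne0$ at level
$b$; a summand of this level with the greatest $t$ provides one. We obtain a
chain map $P_i\to X$ with an identity entry at level $b$.

At level $a$ the map $\inn$ with this index $i$ is onto. Otherwise there would
be a chain map $X\to P_i$ with an identity entry at level $a$, and the
composition $X\to P_i\to X$ would have weight $a-b<0$. It would be non-zero,
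since a null-homotopic endomorphism of a minimal complex has no identity
entries.

Now replace $X$ by the cone (\ref{cone}); we disregard the overall shift of
$q$. For each summand $P_j$ of level $\ell$ and each basis morphism
$P_i\to P_j$ of degree $d$, the cone has a new copy of $P_i$ at level
$\ell+1-d$. First cancel the copies with $d=0$ against the old summands $P_i$.
The entries of degree $0$ which remain go from the copies with $d=1$ at level
$\ell$ to the copies with $d=2$ at level $\ell-1$. They are given by the map
$\inn$ of level $\ell$. Cancel these as well.

Nothing is left at level $b+1$. Nothing is left at level $a-1$, because $\inn$
is onto at level $a$. So the levels of the new minimal complex still lie in
$[a,b]$. At level $b$ only the space with index $i$ and its two maps have
changed:
\begin{equation}\label{refl}
M_i'=\ker(\inn),\qquad \out'=\text{the inclusion},\qquad
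\inn'=\out\circ\inn .
\end{equation}
The last map arises in the first cancellation. The second cancellation only
corrects entries which start below level $b$.

\smallskip
{\em Step 2: level $b$ eventually disappears.} Regard dimension vectors as
elements of the root lattice $A_{n-1}$, with simple roots $\alpha_j$ and
reflections $s_j$. A {\em submodule} of $M$ is a family of subspaces
$N_j\subset M_j$ preserved by all the maps. We keep track of a linear function
$\theta$ on the lattice such that
\begin{equation}\label{pos}
\theta(\dim N)>0\quad\text{for every submodule } N\neq0 .
\end{equation}
At the start put $\theta(\alpha_j)=1$ for all $j$.

In Step 1 the space $\ker(\out)\subset M_i$ is a submodule, so
$\theta(\alpha_i)>0$. We claim that $\theta\circ s_i$ satisfies (\ref{pos})
for $M'$. Let $N'\ne0$ be a submodule of $M'$, and let
$U=N'_{i-1}\oplus N'_{i+1}$. Put $N_i=\inn(U)$ and $N_j=N'_j$ for $j\ne i$.
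By (\ref{refl}),
$$\out(N_i)\subset N'_i\subset U\cap\ker(\inn).$$
Hence $N$ is a non-zero submodule of $M$, and
$\dim N'_i\le\dim U-\dim N_i$. This means that
$\dim N'=s_i(\dim N)-c\,\alpha_i$ with $c\ge0$. Therefore
$$\theta(s_i\dim N')=\theta(\dim N)+c\,\theta(\alpha_i)>0,$$
as claimed.

The reflection $s_i$ permutes the positive roots other than $\alpha_i$. So
each application of Step 1 lowers by one the number of positive roots on which
$\theta$ is positive. After finitely many applications level $b$ must be
empty. Repeating this, we find $g$ for which all summands of $X$ have the same
level.

\smallskip
{\em Step 3: conclusion.} Let $X_j=gF(P_j)$. Consider the space of maps
$X_j\to X_k$, graded by weight. Computed on the level of chains, its Euler
characteristic is the Cartan product of the dimension vectors of $X_j$ and
$X_k$. Since $gF$ is fully faithful, it is also the Cartan product of
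$\alpha_j$ and $\alpha_k$. Thus the vectors $\dim X_j$ are positive roots, and
they form a base of $A_{n-1}$. A base made of positive roots is the standard
one. So, up to shifts, either $X_j=P_j$ for all $j$, or $X_j=P_{n-j}$ for all
$j$.

Pulling the cup through the half twist shows that $\Delta P_{n-j}$ is a shift
of $P_j$. Indeed, a half twist remains on the $n-2$ lower strands, and all its
states but one have an arc between lower points. After multiplying $g$ by
$\Delta$ if necessary, we have $X_j\cong P_j[s_j]$. The maps $P_j\to P_{j+1}$
live in a single bidegree, so all the shifts $[s_j]$ are equal.

Formula (\ref{cone}) now shows that $gF(\sigma_i^{-1}Y)\cong\sigma_i^{-1}gF(Y)$
for every $Y\in\cP$. The same then holds for $\sigma_i$, and hence for every
braid.
\end{proof}

\subsection{The proofs}

We need one more invariant. Call a circle in a state of an annular diagram
{\em odd} if it winds an odd number of times around the annulus. Give the
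labels $1$ and $x$ the {\em annular degrees} $+1$ and $-1$ on odd circles, and
degree $0$ on the other circles.

Close up a cobordism of tangles. Each of its components has an even number
$a+b$ of odd boundary circles, where $a$ are incoming and $b$ are outgoing.
The map of this component is non-zero only on inputs with at most one label
$x$. If there is one, or if the component is dotted, all the outputs are $x$;
otherwise all but one are. So the annular degree changes by at most $2-a-b$,
and it does not change if $a=b=0$. Thus no cobordism raises the annular
degree. It follows that the homology of the associated graded complex is an
invariant of $Z$-equivalence in the annulus. For classical diagrams it is the
annular Khovanov homology of \cite{APS} over $\F$.

\begin{proof}[Proof of the Corollary]
If $k$ is large, then $\beta\Delta^{2k}$ is full positive. If $-k$ is large,
then its inverse is. In both cases Theorem \ref{main} applies.
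\end{proof}

\begin{proof}[Proof of the Theorem]
Let $D$ be the given classical diagram. Its annular Khovanov homology is that
of a closed $n$-braid. So it vanishes in annular degrees greater than $n$ and
is one-dimensional in degree $n$. By the universal coefficient theorem the same
holds over $\mathbb{C}$. Xie and Zhang \cite{XZ2} proved that a link in the
solid torus with this property is isotopic to a closed $n$-braid. The total
winding number of $D$ is $n$, so all the strands are oriented alike. We may
therefore assume that $D$ is the closure of some $\beta'\in B_n$, and we must
show that $\beta'$ is conjugate to $\beta$.

Let $h$ be the tangle from Lemma \ref{conj}. It is an autoequivalence of
$K(\cZ)$, and $h\beta^m\cong\beta'^{\,m}h$ for all integers $m$.

Call an indecomposable object of $\cZ$ {\em wide} if the ends of its cup are
not consecutive. Define an additive functor $W$ from $\cZ$ to vector spaces.
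It takes the wide objects to $\F$, the other indecomposable objects to $0$,
and the morphisms of positive degree to $0$. For a complex $X$, the homology of
$W(X)$ in degree $t$ counts the wide summands of the minimal complex of $X$ in
degree $t$. An object of the form $e_iu$ has no wide summands, and the oriented
smoothing of a crossing has homological degree $0$. Hence
$W(\sigma_i^{\pm1}X)=W(X)$, with the same homological grading. Consequently
\begin{equation}\label{wide}
W(hP_j)\simeq W(\beta'^{\,m}hP_j)\simeq W(h\beta^mP_j)
\qquad\text{for all integers } m .
\end{equation}

Write $\beta^k=\gamma\omega\gamma^{-1}$ with $\omega$ full positive. A fixed
tangle lowers homological degrees by at most its number of crossings. So by
Lemma \ref{drift} there is a constant $C$ such that, for all $l\ge0$, the
minimal complex of $h\beta^{kl}P_j$ lies in degrees $\ge l-C$. Letting $l$ grow
in (\ref{wide}), we see that the minimal complex of $hP_j$ has no wide
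summands.

The objects which are not wide are obtained from the $P_i$ by permutations of
the lower points. There are no morphisms between objects with different
permutations. Each $hP_j$ is indecomposable, and there are non-zero maps
between $hP_j$ and $hP_{j+1}$. So all the complexes $hP_j$ involve one and the
same permutation. Let $F$ be $h$ followed by the inverse of this permutation.
Permutations of the lower points commute with tangles attached on top. Thus
$F$ is a fully faithful exact endofunctor of $\cP$, and $F\beta\cong\beta'F$.

Take $g$ and $[s]$ from Lemma \ref{auto}. For every $j$,
$$g\beta'g^{-1}P_j[s]\cong g\beta'F(P_j)\cong gF(\beta P_j)\cong\beta P_j[s].$$
By (\ref{faithful}) we get $g\beta'g^{-1}=\beta$.
\end{proof}

\section{A mapping to links in a three-manifold}

We return to the plane and drop the positivity assumption, but we restrict the
moves. Let $ZB_n$ be the quotient of the virtual braid group by the relations
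$v_i\sigma_iv_i=\sigma_i$. By {\em Markov moves} we mean conjugation in
$ZB_n$, and the passage from $\beta\in ZB_n$ to
$\beta\sigma_n^{\pm1}\in ZB_{n+1}$ or back. A complete list of moves for
$Z$-equivalence also contains virtual stabilizations and exchange moves
\cite{Kam,MW}, which are not covered here.

\begin{thm}\label{markov}
If two classical braids are connected by Markov moves in the groups $ZB_n$,
then their closures are isotopic in $S^3$.
\end{thm}

The proof turns each crossing into a half twist along an edge of a graph, as
in \cite{Ser}. A half twist does not depend on the direction of the edge, so a
$Z$-move has no effect on it.

\begin{proof}
Let $A_n$ be the group with generators $x_{ij}=x_{ji}$, $1\le i\ne j\le n$. Two
generators commute if they have no common index, and satisfy the braid
relation if they have one. The rule $\sigma_i\mapsto x_{i,i+1}$,
$v_i\mapsto(i\ i{+}1)$ respects the defining relations of $ZB_n$. It gives a
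homomorphism $ZB_n\to A_n\rtimes S_n$. Markov moves preserve the triviality of
the component in $S_n$, so each braid of our sequence maps into $A_n$.

Let $N\ge3$ bound the number of strands in the sequence. Thicken the complete
graph with vertices $p_1,\dots,p_N$ to a compact oriented surface $\Sigma$, and
put
$$Y=(\Sigma\times S^1)\cup(\partial\Sigma\times D^2).$$
This is a connected sum of copies of $S^1\times S^2$. Let
$\lambda\colon\{1,\dots,n\}\to\{1,\dots,N\}$ be an injection. Send $x_{ij}$ to
the positive half twist along the edge $p_{\lambda(i)}p_{\lambda(j)}$. This is
a homomorphism from $A_n$ to the braid group of $\Sigma$. So $a\in A_n$ gives a
closed braid $L(a,\lambda)\subset\Sigma\times S^1\subset Y$.

We choose the injections along the sequence so that the isotopy class of this
link stays the same. Conjugation in $A_n$ is an isotopy. Conjugation by a
permutation is compensated by a change of $\lambda$. For a stabilization we
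extend $\lambda$ by any unused vertex $p$, and for a destabilization we
restrict $\lambda$.

To check the last two cases, join $p$ to $\partial\Sigma$ by an arc $\alpha$
which meets the graph only in $p$. The annulus $\alpha\times S^1$, together
with a meridian disc of $\partial\Sigma\times D^2$, is a disc bounded by
$p\times S^1$. We draw the link $L$ with fewer strands close to the edges which
it uses, so that it misses this disc. The stabilized link is the band sum of
$L$ and $p\times S^1$ along a half-twisted band. The core of the band is an edge
of the graph, so the band misses the interior of the disc. Such a band sum is
isotopic to $L$.

If the braid is classical, only the edges of the path
$p_{\lambda(1)},\dots,p_{\lambda(n)}$ are used. Take a disc $E\subset\Sigma$
which contains this path and meets $\partial\Sigma$ in an arc $\delta$. Then
$(E\times S^1)\cup(\delta\times D^2)$ is a ball, and the link is the usual
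closure of the braid inside it. Thus the two closures $L_0,L_1$, placed in
balls of $Y$, are ambient isotopic in $Y$.

The universal cover of $Y$ is an open subset of $S^3$. Lift the isotopy, and
follow one lift of the ball containing $L_0$. It arrives at a ball which
contains exactly one lift of each component of $L_1$ and misses all the other
lifts. Partition the components of $L_1$ according to the lift of the second
ball in which they are found. Then $L_0$ is isotopic to the split union of the
resulting sublinks. The boundary of the moved ball splits each of these
sublinks from the rest of its copy of $L_1$. So $L_1$ is the same split union.
\end{proof}

\section{Further results}

A tangle in a ball is {\em trivial} if it consists of arcs which can be pushed
simultaneously into the boundary sphere.

\begin{thm}\label{tangles}
A classical tangle $T'$ which is $Z$-equivalent to a trivial classical tangle
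$T$ is isotopic to $T$ with its ends fixed.
\end{thm}

\begin{proof}
Adding a braid in a collar of the boundary sphere is an invertible operation
on isotopy classes, and it preserves $Z$-equivalence. So does reversing the
orientation of a strand. We may therefore assume that $T$ is the identity braid
on $n$ strands.

The annular Khovanov homology of the closure of $T'$ is then one-dimensional in
annular degree $n$. Grigsby and Ni \cite{GN} proved that an $(n,n)$-tangle with
this property is a braid. For $n=1$ this finishes the proof. For $n\ge2$ the
braid $T'$ acts on $\cP$ as $T$ does, so it is trivial by (\ref{faithful}).
\end{proof}

In particular, take a link diagram in bridge position. No sequence of
Reidemeister moves and $Z$-moves performed below the bridges can turn it into a
classical diagram of another link.

Finally, we pass to dimension four. Call a knot {\em $Z$-slice} if its diagram
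can be turned into the empty one by $Z$-equivalences, births, oriented saddles
and deaths which together trace out a disc. Without $Z$-moves, a classical knot
with this property is slice, by a theorem of Boden and Nagel \cite{BoN}. With
$Z$-moves this fails.

\begin{ex}
The figure-eight knot has the Gauss word $abcdbadc$, where $a,b$ have one sign
and $c,d$ have the other. One saddle splits this word into the cyclic words
$abcd$ and $badc$. The letters $b,c$ are neighbours in both words, and so are
$a,d$. After two $Z$-moves both pairs cancel by second Reidemeister moves, and
two deaths complete a disc. But this knot is not slice, since its determinant
is $5$.
\end{ex}

Call a knot in $\mathbb{R}^3\cup\{\infty\}$ {\em strongly negative
amphichiral} if it can be placed so that it passes through $0$ and $\infty$ and
is preserved by $y\mapsto-y$. Such knots are slice in a rational homology ball
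\cite{Kaw}. The disc constructed below is a signed version of the elementary
cobordisms of Gauss words \cite{Tur,IM}.

\begin{thm}\label{slice}
Every strongly negative amphichiral knot is $Z$-slice, and no births are
needed. Hence there are $Z$-slice classical knots of arbitrarily large
topological four-genus.
\end{thm}

\begin{proof}
Make the knot straight near infinity, keeping the symmetry, and project it in a
generic direction. The origin is not a crossing, so the symmetry induces an
involution $c\mapsto c'$ on the crossings without fixed points. It reverses the
orientation of space and of the knot. So $c$ and $c'$ have opposite signs, and
the Gauss word has the form
$$w_1w_2\cdots w_m\,w_m'\cdots w_2'w_1'.$$
We may assume $m>0$. For $1\le i<m$, perform a saddle between the arcs
$w_iw_{i+1}$ and $w_{i+1}'w_i'$. This gives $m$ circles, of which the $i$-th
carries the two chord ends $w_i,w_i'$.

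Each pair of chords $c,c'$ now occupies two of these circles by itself. Use a
$Z$-move, if necessary, to make the two arrows point to the same circle. They
then cancel by a second Reidemeister move. Finish with $m$ deaths. The resulting
surface is connected and has Euler characteristic $m-(m-1)=1$, so it is a disc.

The last statement follows from Miller's strongly negative amphichiral knots of
arbitrarily large topological four-genus \cite{Mil}.
\end{proof}

\end{document}
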